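\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remarks}[thm]{Remarks}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Equivariant dispersion and dissipation in topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for every topological group $G$. Either some net of tight Borel probability measures UEB-converging to invariance concentrates to the Bohr compactification of $G$, or all such nets \emph{disperse}, which is a qualitative form of Gromov's dissipation. A Polish group is of the first kind if and only if it has a cocompact closed normal subgroup with the generalized L\'evy property. No modulus of dispersion is valid for all groups of the second kind, so the dichotomy fails for dissipation itself. However, dissipation does hold if $G$ has a non-empty open subsemigroup other than a subgroup of finite index, or a non-precompact continuous homomorphic image in a locally compact group. This extends Schneider's theorem on groups with an open subgroup of infinite index.
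\end{abstract}

\maketitle

\section{Introduction}

With respect to Gromov's observable distance~\cite{Gromov}, L\'evy families are the sequences of metric measure spaces that converge to a point. A sequence may also concentrate to a non-trivial space or, at the other extreme, dissipate. On a topological group, the relevant nets are those of tight probability measures UEB-converging to invariance, which we call \emph{almost invariant}. A group carrying an almost invariant L\'evy net will be called \emph{generalized L\'evy}. This class was studied by Pestov~\cite{Pestov} and contains the L\'evy groups of Gromov and Milman~\cite{GM}.

Giordano and Pestov~\cite[Section~7]{GP} found non-trivial limits in certain semidirect products of a compact group with a L\'evy group. There the compact factor is the universal minimal flow, and they asked for more general situations of this kind. Schneider showed that a compact limit embeds into the Samuel compactification~\cite{SchC}. He also showed that an open subgroup of infinite index forces every almost invariant net to dissipate~\cite[Theorem~5.1]{SchD}. From this he derived a dichotomy between concentration and dissipation for second-countable non-archimedean groups~\cite[Corollary~5.7]{SchD}. We know of no later extension of his dissipation theorem; the non-concentration results in~\cite{DGY,CSUY} concern Haar measures of compact subgroups. This leaves the following question.

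\begin{problem}\label{problem}
Does the dichotomy between concentration and dissipation hold for all topological groups? If not, what replaces it, and which groups lie on which side?
\end{problem}

The first answer is negative, and the replacement is \emph{dispersion}: at some fixed scale, every set of measure at least $\eta$ eventually contains two separated subsets of measure at least $\kappa(\eta)>0$. Dissipation would allow any $\kappa(\eta)<\eta/2$. Our main result, Theorem~\ref{main}, says that in any topological group either all almost invariant nets disperse, with a common scale and modulus $\kappa$, or one of them concentrates to the Bohr compactification. For Polish groups the exceptions to dispersion are exactly the extensions of a generalized L\'evy normal subgroup by a compact quotient. Hence these are the only Polish groups in which an almost invariant sequence can concentrate to any space at all (Corollary~\ref{conc}). In particular, the method proposed in~\cite{GP} never yields a universal minimal flow other than a compact group. Proposition~\ref{sharp} shows that no modulus $\kappa$ works for all groups.

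We also obtain Schneider's full conclusion under weaker hypotheses (Theorem~\ref{diss}). Open subgroups may be replaced by open subsemigroups, and all non-compact locally compact groups are covered. So is the connected, extremely amenable group $\mathrm{Homeo}_+[0,1]$. These hypotheses are only sufficient: we do not have an algebraic description of the groups in which full dissipation is forced.

Section~\ref{s:mm} introduces dispersion, and Section~\ref{s:groups} collects what we need on topological groups. Section~\ref{s:clusters} analyses groups in which dispersion fails. The dichotomy is proved in Section~\ref{s:dispersion}, and the results on dissipation in Section~\ref{s:dissipation}.

\section{Metric measure geometry: dissipation vs.~dispersion}\label{s:mm}

We write $\mu(f)=\int f\,d\mu$, and $\mathrm{me}_\mu(f,f')=\inf\{\epsilon>0\mid \mu(|f-f'|>\epsilon)\le\epsilon\}$. An \emph{$mm$-space} is a complete separable metric space with a Borel probability measure; incomplete spaces are tacitly completed. Convergence in the observable distance $d_{\mathrm{conc}}$ is called \emph{concentration} and has the following description.

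\begin{thm}[\cite{Shioya}, Corollary~5.35]\label{shioya}
A sequence of $mm$-spaces $(X_n,d_n,\mu_n)$ concentrates to $(X,d,\mu)$ if and only if there are Borel maps $p_n\colon X_n\to X$ such that $(p_n)_*\mu_n\to\mu$ weakly and the Hausdorff distance between $\Lip_1(X)\circ p_n$ and $\Lip_1(X_n)$ with respect to $\mathrm{me}_{\mu_n}$ tends to $0$.
\end{thm}

Given a symmetric entourage $U$ of a uniform space, call two sets $A,B$ \emph{$U$-separated} if $(A\times B)\cap U=\emptyset$. Part~(1) below restates~\cite[Definition~3.12]{SchD}.

\begin{definition}
Let $(\mu_i)$ be a net of Borel probability measures on a uniform space.
\begin{enumerate}
\item The net \emph{$U$-dissipates} if, for each $\epsilon>0$ and all large $i$, there are finitely many pairwise $U$-separated Borel sets, each of $\mu_i$-measure at most $\epsilon$, with total measure at least $1-\epsilon$.
\item The net \emph{$U$-disperses with modulus} $\kappa\colon(0,1]\to(0,1]$ if, for each $\eta$ and all large $i$, every Borel set of $\mu_i$-measure at least $\eta$ contains two $U$-separated Borel sets of $\mu_i$-measure at least $\kappa(\eta)$.
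\end{enumerate}
It \emph{dissipates} (\emph{disperses}) if this holds for some $U$ (and some $\kappa$).
\end{definition}

Sorting the sets in (1) into two groups shows that a dissipating net disperses with any modulus satisfying $\kappa(\eta)<\eta/2$. Iterating (2) yields, for every $n$, eventually $n$ pairwise $U$-separated sets whose measures are bounded away from $0$. Dispersion still excludes concentration.

\begin{lem}\label{exclude}
Let $(\mu_i)$ be a net of Borel probability measures on a pseudo-metric space $(Y,d)$, and let $p_i\colon Y\to X$ be Borel maps into a pseudo-metric space. Suppose that
\begin{enumerate}
\item for some $\xi\in X$, every open ball $Q$ about $\xi$ has $\liminf_i\mu_i(p_i^{-1}Q)>0$;
\item $\inf_{\psi\in\Lip_1(X)}\mathrm{me}_{\mu_i}(f,\psi\circ p_i)\to0$ uniformly over $1$-Lipschitz $f\colon Y\to[0,1]$.
\end{enumerate}
Then $(\mu_i)$ does not disperse.
\end{lem}

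\begin{proof}
Let $r\in(0,1]$ and $\kappa>0$, and let $Q$ be the ball of radius $r/4$ about $\xi$. Suppose that $A,B\subseteq p_i^{-1}Q$ are at distance at least $r$ and have $\mu_i$-measure at least $\kappa$. Put $f=d(\cdot,A)\wedge1$. If $i$ is large, some $\psi\in\Lip_1(X)$ satisfies $|f-\psi\circ p_i|<r/4$ outside a set of measure less than $\kappa$. Choosing $a\in A$ and $b\in B$ outside that set gives $r\le f(b)-f(a)<r$, which is absurd. By (1), the net does not disperse at scale $r$.
\end{proof}

\section{Topological groups: invariance and the Bohr compactification}\label{s:groups}

Let $G$ be a Hausdorff topological group with its right uniformity. We denote by $\U(G)$ the set of open symmetric identity neighbourhoods. For $U\in\U(G)$, sets $A,B$ are $U$-separated if $UA\cap B=\emptyset$. Let $\mathrm P(G)$ be the set of tight Borel probability measures, and $\D(G)$ the set of bounded continuous right-invariant pseudo-metrics on $G$.

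For $d\in\D(G)$, put $B_d(r)=\{x\mid d(x,e)<r\}\in\U(G)$. Then $B_d(r)B_d(s)\subseteq B_d(r+s)$, and the ball of radius $r$ about $y$ is $B_d(r)y$. Every member of $\U(G)$ contains some $B_d(1)$. Let $L(d)$ be the set of $1$-Lipschitz functions with values in $[0,1]$; it is invariant under right translations. We write $f_g(x)=f(gx)$. If $f\in L(d)$, then $f_g\in L(d^g)$, where $d^g(x,y)=d(gx,gy)$ defines a member of $\D(G)$.

Up to an affine change of values, the UEB (uniformly equicontinuous bounded) sets of functions are the subsets of the sets $L(d)$. So a net $(\mu_i)$ in $\mathrm P(G)$ is \emph{almost invariant} if and only if
\[
\sup\nolimits_{f\in L(d)}|\mu_i(f_g)-\mu_i(f)|\longrightarrow0\qquad(g\in G,\ d\in\D(G)).
\]
Such a net exists precisely if $G$ is amenable~\cite[Theorem~3.2]{ST}. A net $(\nu_j)$ is \emph{L\'evy} if
\[
\osc_d(\nu_j):=\sup\nolimits_{f\in L(d)}\iint|f(x)-f(y)|\,d\nu_j(x)\,d\nu_j(y)\longrightarrow0\qquad(d\in\D(G)).
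\]
If $G$ is metrizable, both properties may be tested on a single compatible $d$, by uniform Lipschitz approximation~\cite[Lemma~3.5]{SchC}.

The count in part (2) of the next lemma is taken from the proof of~\cite[Theorem~5.1]{SchD}.

\begin{lem}\label{count}
Let $(\mu_i)$ be almost invariant and $V\in\U(G)$.
\begin{enumerate}
\item For each $g\in G$, we have $\mu_i(A)\le\mu_i(gVA)+o(1)$ uniformly over Borel sets $A$.
\item If $W$ is Borel and $\limsup_i\sup_{y\in G}\mu_i(Wy)>0$, then $G=FVWW^{-1}V$ for some finite set $F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $d$ with $B_d(1)\subseteq V$ and put $f=(1-d(\cdot,A))_+\in L(d)$. Then $\chi_A\le f$ and $f_{g^{-1}}\le\chi_{gVA}$.

(2) If $g_1VW,\dots,g_nVW$ are pairwise disjoint, then $n\mu_i(Wy)\le1+o(1)$ uniformly in $y$, by (1). So there is a maximal such family, and every $gVW$ meets one of its members.
\end{proof}

Let $\pi\colon G\to K$ be the Bohr compactification and $\mathrm m$ the Haar probability measure of $K$. For every almost invariant net, $\pi_*\mu_i\to\mathrm m$ on $C(K)$, because each accumulation point is invariant. For $d\in\D(G)$ we define
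\[
\bar d(k,l)=\inf\bigl\{r>0\bigm| lk^{-1}\in\overline{\pi(B_d(r))}\bigr\}\qquad(k,l\in K).
\]
This is a bounded right-invariant pseudo-metric with $\bar d(\pi x,\pi y)\le d(x,y)$. It need not be continuous. If $\pi$ is open and surjective with kernel $N$, then $\overline{\pi(B_d(r))}\subseteq\pi(B_d(r+s))$ for all $s>0$. In that case $\bar d$ is continuous, and
\begin{equation}\label{quot}
\bar d(\pi x,\pi y)=\inf\nolimits_{n\in N}d(xn,y).
\end{equation}
Theorem~\ref{shioya} motivates the following definition.

\begin{definition}
An almost invariant net $(\mu_i)$ \emph{concentrates to the Bohr compactification} if, for every $d\in\D(G)$, the pseudo-metric $\bar d$ is continuous and
\[
\sup\nolimits_{f\in L(d)}\inf\nolimits_{\psi\in L(\bar d)}\mu_i(|f-\psi\circ\pi|)\longrightarrow0.
\]
\end{definition}

\section{Failure of dispersion: rigidity}\label{s:clusters}

Throughout this section we assume the following.
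\begin{itemize}
\item[(H)] There are no $U\in\U(G)$ and $\kappa$ such that all almost invariant nets on $G$ $U$-disperse with modulus $\kappa$.
\end{itemize}
We first extract concentrated pieces of positive mass.

\begin{lem}\label{cluster}
Let $d\in\D(G)$ and $r>0$. There are an almost invariant net $(\mu_i)$, a constant $c$, and measures $\nu_i\in\mathrm P(G)$ with $\nu_i\le c\mu_i$ such that
\begin{enumerate}
\item for some positive $\beta_i\to0$, any two Borel sets of $\nu_i$-measure at least $\beta_i$ contain points at distance less than $r$;
\item $\limsup_i\osc_d(\nu_i)\le r$.
\end{enumerate}
\end{lem}

\begin{proof}
By (H), there is $\eta>0$ with the following property. For each $n\ge1$, some almost invariant net has cofinally many members $\mu$ admitting a Borel set $E$, with $\mu(E)\ge\eta$, that contains no two $B_d(r)$-separated Borel sets of measure at least $1/n$. For $i=(D,F,n)$, with $D\subseteq\D(G)$ and $F\subseteq G$ finite, choose such a pair $(\mu_i,E_i)$ whose invariance error on $D$ and $F$ is at most $1/n$. Then (1) holds for $\nu_i=\mu_i(\,\cdot\mid E_i)$, $c=1/\eta$ and $\beta_i=c/n$.

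Given $f\in L(d)$ and $\beta_i<1/2$, let $a$ be least with $\nu_i(f\le a)\ge\beta_i$, and let $b$ be greatest with $\nu_i(f\ge b)\ge\beta_i$. Then $\nu_i(f\notin[a,b])\le2\beta_i$, and $b-a<r$ by (1). Hence $\osc_d(\nu_i)\le r+4\beta_i$.
\end{proof}

\begin{lem}\label{open}
For every $d\in\D(G)$, the pseudo-metric $\bar d$ is continuous.
\end{lem}

\begin{proof}
Let $r>0$ and take $(\nu_i)$ from Lemma~\ref{cluster}. Along a subnet, $\pi_*\nu_i$ converges on $C(K)$ to a Radon probability measure $\sigma\le c\,\mathrm m$. So $T=\spt\sigma$ has positive Haar measure, and $TT^{-1}$ is an identity neighbourhood by the Steinhaus--Weil theorem.

Let $k,k'\in T$, with open neighbourhoods $O,O'$. The $\nu_i$-measures of $\pi^{-1}O$ and $\pi^{-1}O'$ are eventually bounded away from $0$. By Lemma~\ref{cluster}(1), the set $O'O^{-1}$ meets $\pi(B_d(r))$. Thus $TT^{-1}\subseteq\overline{\pi(B_d(r))}$, so $\bar d(e,\cdot)\le r$ near $e$. Right-invariance gives continuity.
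\end{proof}

The next proof integrates a concentration estimate against an invariant measure. This device goes back to Glasner, Tsirelson and Weiss~\cite{GTW}; see also~\cite[Theorem~5.7]{Pestov} and~\cite[Theorem~1.2]{SchC}. Here it is applied to a piece of an almost invariant net, and the outcome is almost periodicity rather than invariance.

\begin{lem}\label{flow}
Let $G$ act continuously on a compact Hausdorff space $\Omega$, preserving a Radon probability measure $\tau$. Let $f\in C(\Omega,[0,1])$ and $d\in\D(G)$ satisfy $|f(x\omega)-f(y\omega)|\le d(x,y)$ for all $x,y,\omega$. Then
\[
|f(x\omega)-f(y\omega)|\le\bar d(\pi x,\pi y)\qquad(x,y\in G,\ \omega\in\spt\tau).
\]
\end{lem}

\begin{proof}
Put $\rho(x,y)=\int|f(x\omega)-f(y\omega)|\,d\tau(\omega)$. Since $\tau$ is invariant and $\rho\le d$, we have $\rho\in\D(G)$. We claim that $\rho$ is totally bounded.

Let $r>0$ and take $(\mu_i)$, $(\nu_i)$ and $c$ from Lemma~\ref{cluster}. Each function $x\mapsto f(x\omega)$ lies in $L(d)$. Fubini's theorem applies to bounded continuous integrands and tight measures, and gives
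\[
\iint\rho\,d\nu_i\,d\nu_i\le\osc_d(\nu_i)<2r
\]
for large $i$. So some $y_i$ has $\nu_i(\rho(\cdot,y_i))<2r$. By Markov's inequality, $\mu_i(B_\rho(4r)y_i)\ge1/(2c)$. Lemma~\ref{count}(2), with $V=B_\rho(r)$, yields a finite $F$ with $G=FB_\rho(10r)$. Taking inverses, $G=B_\rho(10r)F^{-1}$, which proves the claim.

Right translations therefore define a continuous homomorphism from $G$ to the compact isometry group of the Hausdorff completion of $(G,\rho)$. It factors through $\pi$, so $\rho(z,e)\to0$ whenever $\pi(z)\to e$.

Now let $s>\bar d(\pi x,\pi y)$. There is a net $u_\alpha\in B_d(s)$ with $\pi(u_\alpha xy^{-1})\to e$. As $|f(x\omega)-f(u_\alpha x\omega)|<s$ for all $\omega$,
\[
\int\bigl(|f(x\omega)-f(y\omega)|-s\bigr)_+d\tau(\omega)\le\rho(u_\alpha x,y)=\rho(u_\alpha xy^{-1},e)\longrightarrow0.
\]
The integrand is continuous, so it vanishes on $\spt\tau$.
\end{proof}

Applied to a flow built from an almost invariant net, this becomes a uniform statement.

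\begin{lem}\label{uniform}
For every almost invariant net $(\mu_i)_{i\in I}$, every $d\in\D(G)$ and all $g,h\in G$,
\[
\sup\nolimits_{f\in L(d)}\mu_i\bigl((|f_g-f_h|-\bar d(\pi g,\pi h))_+\bigr)\longrightarrow0.
\]
\end{lem}

\begin{proof}
Otherwise there are $f^i\in L(d)$ and an ultrafilter $\mathcal F$ on $I$, containing all tails, along which the integrals for $f^i$ have a positive limit.

Consider the functions $\phi\colon I\times G\to\mathbb R$ for which $\{\phi(i,\cdot)\mid i\in I\}$ is UEB. They form a closed unital subalgebra of $\ell^\infty(I\times G)$. We identify it with $C(\Omega)$, where $\Omega$ is compact and contains a dense image of $I\times G$. Left translation acts norm-continuously on this algebra, so the action $x(i,z)=(i,xz)$ extends to a continuous action on $\Omega$. The mean $\phi\mapsto\lim_{\mathcal F}\mu_i(\phi(i,\cdot))$ is invariant, and so defines an invariant Radon probability measure $\tau$.

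Let $f\in C(\Omega)$ be given by $f(i,z)=f^i(z)$. By right-invariance of $d$, it satisfies the hypothesis of Lemma~\ref{flow} on $I\times G$, hence on $\Omega$. By that lemma, $(|f(g\omega)-f(h\omega)|-\bar d(\pi g,\pi h))_+$ has $\tau$-integral $0$. This contradicts the choice of the $f^i$.
\end{proof}

\begin{prop}\label{levy}
There is a net $(\nu_j)$ in $\mathrm P(G)$ such that
\begin{itemize}
\item[(L1)] $(\nu_j)$ is L\'evy;
\item[(L2)] $\limsup_j\sup_{f\in L(d)}|\nu_j(f_g)-\nu_j(f_h)|\le\bar d(\pi g,\pi h)$ for all $d\in\D(G)$ and $g,h\in G$;
\item[(L3)] $\pi_*\nu_j\to\delta_e$ on $C(K)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $D\subseteq\D(G)$ and $F\subseteq G$ be finite and non-empty, and let $\epsilon>0$. Apply Lemma~\ref{cluster} to $\max D$ and $r=\epsilon/2$. Since $\nu_i\le c\mu_i$, Lemma~\ref{uniform} shows that for large $i$
\[
\osc_d(\nu_i)\le\epsilon,\qquad|\nu_i(f_g)-\nu_i(f_h)|\le\bar d(\pi g,\pi h)+\epsilon\qquad(d\in D,\ f\in L(d),\ g,h\in F).
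\]
Choosing one such measure for each $(D,F,\epsilon)$ gives a net with (L1) and (L2).

Pass to a subnet along which $\pi_*\nu_j$ converges. By (L1), every continuous function on $K$ is almost surely constant for the limit, which is therefore some $\delta_k$. Choose $y_\alpha\in G$ with $\pi(y_\alpha)\to k^{-1}$. The right translates $\nu_jy_\alpha$, indexed by the pairs $(j,\alpha)$, satisfy (L3). They retain (L1) and (L2) because each $L(d)$ is invariant under right translations.
\end{proof}

\section{Equivariant dispersion}\label{s:dispersion}

We can now answer Problem~\ref{problem}.

\begin{thm}\label{main}
Every topological group $G$ satisfies exactly one of the following.
\begin{enumerate}
\item There are $U\in\U(G)$ and $\kappa$ such that every almost invariant net on $G$ $U$-disperses with modulus $\kappa$.
\item Some almost invariant net on $G$ concentrates to the Bohr compactification.
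\end{enumerate}
If $G$ is Polish, then \textup{(2)} is equivalent to the following.
\begin{enumerate}
\item[(3)] $G$ has a closed normal generalized L\'evy subgroup $N$ such that $G/N$ is compact.
\end{enumerate}
In that case $G/N$ is the Bohr compactification of $G$.
\end{thm}

\begin{proof}
Let (L) be the statement that every $\bar d$ is continuous and that some net satisfies (L1)--(L3). If (1) fails, then (L) holds by Lemma~\ref{open} and Proposition~\ref{levy}. If (2) holds, then (1) fails, by Lemma~\ref{exclude} applied with $X=(K,\bar d)$ and $p_i=\pi$ for each $d\in\D(G)$. It remains to prove that (L) implies (2), and that (L) is equivalent to (3) for Polish groups.

\smallskip
(L)$\Rightarrow$(2). Fix finite sets $D\subseteq\D(G)$ and $F\subseteq G$ with $e\in F$, and let $\epsilon>0$. Each $L(\bar d)$ is compact in $C(K)$, and $\pi(G)$ is dense. So there is a finitely supported $\alpha\in\mathrm P(G)$ with
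\[
\Bigl|\sum\nolimits_a\alpha(a)\psi(\pi(ga))-\mathrm m(\psi)\Bigr|\le\epsilon\qquad(d\in D,\ \psi\in L(\bar d),\ g\in F).
\]
Put $\mu_j=\alpha*\nu_j$ and $T=F\cdot\spt\alpha$. For $d\in D$ and $f\in L(d)$, define $\psi\in L(\bar d)$ by
\[
\psi(k)=1\wedge\min\nolimits_{t\in T}\bigl(\nu_j(f_t)+\bar d(k,\pi t)\bigr).
\]
By (L2), $\psi(\pi t)=\nu_j(f_t)+o(1)$ for $t\in T$. Here and below, $o(1)$ is uniform in $f$. For $g\in F$, the number $\mu_j(f_g)=\sum_a\alpha(a)\nu_j(f_{ga})$ is thus within $\epsilon+o(1)$ of $\mathrm m(\psi)$. Consequently
\[
|\mu_j(f_g)-\mu_j(f)|\le2\epsilon+o(1).
\]
Moreover, $\mu_j(|f-\psi\circ\pi|)$ is at most
\[
\sum\nolimits_a\alpha(a)\Bigl(\osc_{d^a}(\nu_j)+|\nu_j(f_a)-\psi(\pi a)|+\int\bar d(\pi a,\pi(ax))\,d\nu_j(x)\Bigr).
\]
The three terms tend to $0$ by (L1), (L2) and (L3), respectively. For each $(D,F,\epsilon)$, choose $j$ so large that all these $o(1)$ errors are below $\epsilon$. The resulting net satisfies (2).

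\smallskip
(3)$\Rightarrow$(L). Let $(\nu_j)$ be an almost invariant L\'evy net on $N$. Under a continuous homomorphism from $N$ onto a dense subgroup of a compact group, it becomes a L\'evy net converging to Haar measure. Hence all such homomorphisms are trivial. It follows that $K=G/N$, that $\pi$ is open, and that every $\bar d$ is continuous. Conditions (L1) and (L3) are clear. For $n\in N$ we have $\nu_j(f_g)=\nu_j(f_{gn})+o(1)$ uniformly in $f\in L(d)$, and $|f_{gn}-f_h|\le d(gn,h)$. So (L2) follows from~\eqref{quot}.

\smallskip
(L)$\Rightarrow$(3). Let $G$ be Polish and let $d\in\D(G)$ be compatible. Then $\bar d$ is a continuous metric, so $K$ is Polish, and each $\overline{\pi(B_d(r))}$ is an identity neighbourhood. If countably many closed sets cover $\pi(G)$, then by Baire's theorem the preimage of one of them contains some $xB_d(r)$. That closed set then has non-empty interior. Thus $\pi(G)$ is a dense non-meagre analytic subgroup, and it equals $K$ by Pettis' theorem. By the open mapping theorem, $\pi$ is open, so $G/N\cong K$ for $N=\ker\pi$.

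By (L3) and~\eqref{quot}, $\nu_j(d(\cdot,N))\to0$. Since $N$ is closed and separable, there is a Borel map $q\colon G\to N$ with $d(x,q(x))\le2d(x,N)$. Every $d'\in\D(G)$ is bounded and uniformly continuous with respect to $d$, so $\int d'(x,q(x))\,d\nu_j(x)\to0$. Hence $(q_*\nu_j)$ also satisfies (L1) and (L2). Each $1$-Lipschitz function $N\to[0,1]$ extends to a member of $L(d)$. Taking $g\in N$ and $h=e$ in (L2), we conclude that $(q_*\nu_j)$ is an almost invariant L\'evy net on $N$.
\end{proof}

The dichotomy yields a dynamical criterion for dispersion.

\begin{cor}\label{umf}
In case \textup{(2)} of Theorem~\ref{main}, the universal minimal flow of $G$ is its Bohr compactification. Hence \textup{(1)} holds for every group with a non-equicontinuous minimal flow.
\end{cor}

\begin{proof}
In case (2), $G$ is amenable and satisfies (H). A minimal flow $\Omega$ therefore carries an invariant Radon probability measure of full support. For $f\in C(\Omega,[0,1])$, apply Lemma~\ref{flow} with $d(x,y)=\sup_\omega|f(x\omega)-f(y\omega)|$. As $\bar d$ is continuous on the compact group $K$, the translates of $f$ are totally bounded in $C(\Omega)$. So $\Omega$ is equicontinuous, and thus a factor of $K$.
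\end{proof}

It also determines the Polish groups to which~\cite[Theorem~1.1]{SchC} applies, and does so without assuming that the limit is compact. The converse statement below generalizes the construction in~\cite[Section~7]{GP}.

\begin{cor}\label{conc}
Let $G$ be a Polish group with a compatible right-invariant metric $d$. Suppose that $(G,d,\mu_n)$ concentrates to some $mm$-space for an almost invariant sequence $(\mu_n)$. Then $G$ satisfies \textup{(3)}, and its universal minimal flow is the compact group $G/N$.

Conversely, if \textup{(3)} holds and $d\le1$, then $(G,d,\mu_n)$ concentrates to $(G/N,\bar d,\mathrm m)$ for some almost invariant sequence $(\mu_n)$.
\end{cor}

\begin{proof}
By Theorem~\ref{shioya} and Lemma~\ref{exclude}, a concentrating sequence does not disperse. So Theorem~\ref{main} and Corollary~\ref{umf} give the first assertion.

For the converse, note that almost invariance can be tested on $d$ and a countable dense subset of $G$. We may therefore extract an almost invariant sequence from the net in (2) which retains the approximation property for $d$. Since $d\le1$, every $1$-Lipschitz function differs from a member of $L(d)$ by a constant. Now apply Theorem~\ref{shioya} with $p_n=\pi$.
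\end{proof}

Finally, dispersion in Theorem~\ref{main} cannot be strengthened to dissipation, or to dispersion with any prescribed modulus. The example is modelled on Gromov's products of spheres of growing dimension; see~\cite[Chapter~7]{Shioya}.

\begin{prop}\label{sharp}
Let $\kappa\colon(0,1]\to(0,1]$ be any function. There are a connected Polish group $G$ satisfying Theorem~\ref{main}\textup{(1)} and an almost invariant sequence on $G$ such that
\begin{enumerate}
\item the sequence is $d_{\mathrm{conc}}$-Cauchy for a compatible bi-invariant metric, and none of its subsequences dissipates;
\item there is no $U$ for which it $U$-disperses with modulus $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Equip $\mathrm{SU}(k)$ with the Hilbert--Schmidt Riemannian metric. Its Ricci curvature is $k/2$, so its spectral gap is at least $k/2$ by Lichnerowicz's theorem. For integers $2\le k_1<k_2<\cdots$, let $G$ consist of the $x\in\prod_l\mathrm{SU}(k_l)$ with $\sum_l\mathrm{dist}(x_l,e)^2<\infty$. With the $\ell^2$-metric, $G$ is a connected Polish group. It is not compact, and its homomorphisms to compact groups separate points. So (3) fails and (1) holds.

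Put $G_n=\prod_{l\le n}\mathrm{SU}(k_l)$ and $G_{p,n}=\prod_{p<l\le n}\mathrm{SU}(k_l)$. The groups $G_n$ increase and have dense union, so their Haar measures $\mu_n$ are almost invariant.

The spectral gap of a Riemannian product is the least of the gaps of its factors. Hence $1$-Lipschitz functions on $G_{p,n}$ have variance at most $2/k_{p+1}$. A $1$-Lipschitz function on $G_n$ is thus within $(2/k_{p+1})^{1/2}$, in $L^2$, of its average over $G_{p,n}$. That average is a $1$-Lipschitz function on $G_p$. So $(G_n,\mu_n)$ is $d_{\mathrm{conc}}$-Cauchy, and no subsequence dissipates by~\cite[Corollary~3.10]{SchD}.

Let $Q_p$ be the ball of radius $1/p$ about $e$ in $G_p$, and put $\eta_p=\mu_p(Q_p)$. Choose the $k_l$ recursively so that $p(2/k_{p+1})^{1/2}<\kappa(\eta_p)$. For $n>p$, the set $Q_p\times G_{p,n}$ has measure $\eta_p$. Suppose that two of its subsets have measure at least $t$ and distance at least $3/p$. Their projections to $G_{p,n}$ have closures of measure at least $t$ and distance at least $1/p$. The distance function to one of these closures has variance at least $t^2/p^2$, whence $t<\kappa(\eta_p)$. Every $U$ contains the ball of radius $3/p$ for large $p$, and (2) follows.
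\end{proof}

\section{Equivariant dissipation}\label{s:dissipation}

We turn to conditions that do force dissipation.

\begin{thm}\label{diss}
Let $G$ be a topological group satisfying one of the following.
\begin{itemize}
\item[(a)] $G$ has a non-empty open subsemigroup that is not a subgroup of finite index.
\item[(b)] Some continuous homomorphism from $G$ to a locally compact group has non-precompact image.
\end{itemize}
Then there is $V\in\U(G)$ such that every almost invariant net on $G$ $V$-dissipates.
\end{thm}

\begin{proof}
Both cases use a discretization. Given $\mu\in\mathrm P(G)$, $V\in\U(G)$ and $\epsilon\in(0,1)$, tightness provides a finite set $F$ with $\mu(VF)\ge1-\epsilon$. Choose a Borel map $q\colon VF\to F$ with $x\in Vq(x)$, and put $\sigma=q_*(\mu|_{VF})$. If subsets $P_j\subseteq F$ are pairwise $V^3$-separated, then the sets $q^{-1}(P_j)$ are pairwise $V$-separated and have $\mu$-measure $\sigma(P_j)$. Let $(\mu_i)$ be almost invariant.

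\smallskip
(a) Let $S$ be the subsemigroup. If $S$ is a subgroup, the proof of~\cite[Theorem~5.1]{SchD} gives the claim with $V=S$. Otherwise pick $g\in S$ with $g^{-1}\notin S$. Then $g^{-1}\notin S^1:=S\cup\{e\}$. Call $A\subseteq G$ an \emph{upper set} if $SA\subseteq A$.

Since $S$ is open, there is $V\in\U(G)$ with $g^{-k}V^3g^{k+1}\subseteq S$ for $-2\le k\le1$. Every upper set $A$ then satisfies
\begin{equation}\label{upper}
V^3g^{k+1}A\subseteq g^kA\qquad(-2\le k\le1).
\end{equation}
By Lemma~\ref{count}(1) and the case $k=-2$,
\[
\mu_i(g^{-1}A)\le\mu_i(g^4Vg^{-1}A)+o(1)\le\mu_i(g^2A)+o(1)
\]
uniformly over Borel upper sets. As $g^2A\subseteq g^{-1}A$, for large $i$ all of them satisfy $\mu_i(g^{-1}A\setminus g^2A)\le\epsilon^2$. Fix such an $i$ and discretize $\mu_i$. By the cases $k=\pm1$ of~\eqref{upper}, $q(x)\in A\setminus gA$ implies $x\in g^{-1}A\setminus g^2A$. Therefore
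\begin{equation}\label{thin}
\sigma(A\setminus gA)\le\epsilon^2\qquad\text{for every Borel upper set }A.
\end{equation}

Preorder $F$ by declaring $y\preceq z$ if $z\in S^1y$. List its equivalence classes as $F_1,\dots,F_n$ so that each union $F_1\cup\dots\cup F_k$ is upward closed in $F$. The sets $A_k=S^1(F_1\cup\dots\cup F_k)$, with $A_0=\emptyset$, are Borel upper sets, and $A_k\cap F=F_1\cup\dots\cup F_k$.

We claim that $F_k\cap gA_k=\emptyset$. Suppose that $y\in F_k$ equals $gsz$, with $s\in S^1$, $z\in F_l$ and $l\le k$. Then $z\preceq y$, which forces $l=k$. So $z=s'y$ for some $s'\in S^1$, and $g^{-1}=ss'\in S^1$, a contradiction. By~\eqref{thin}, it follows that $\sigma(F_k)\le\epsilon^2$.

We can thus choose $0=k_0<\dots<k_t=n$ such that $\sigma(A_{k_j}\setminus A_{k_{j-1}})$ is at most $2\epsilon$ for all $j$, and at least $\epsilon$ for $j<t$. In particular $t\le1+1/\epsilon$. Put
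\[
P_j=(F\cap gA_{k_j})\setminus A_{k_{j-1}}.
\]
By~\eqref{upper} with $k=0$, we have $V^3P_j\subseteq A_{k_j}$, and this set misses $P_l$ for $l>j$. Furthermore $\sigma(P_j)\le2\epsilon$, and~\eqref{thin} gives $\sum_j\sigma(P_j)\ge1-\epsilon-t\epsilon^2\ge1-3\epsilon$. Hence $(\mu_i)$ $V$-dissipates.

\smallskip
(b) Almost invariance passes to the closure of the image~\cite[Lemma~3.3(2)]{SchC}, and dissipation pulls back. So we may assume that $G$ is locally compact and non-compact. It is amenable, since it carries $(\mu_i)$.

Fix a relatively compact $V\in\U(G)$ and a left Haar measure $|\cdot|$. By the F{\o}lner condition of Emerson and Greenleaf~\cite{EG}, there is a compact set $C$ with $|C|>0$ and $|V^3C|\le(1+\epsilon)|C|$. Since $G$ is not compact, Lemma~\ref{count}(2) gives $\sup_y\mu_i(VCy)\le\epsilon$ for large $i$. Fix such an $i$ and discretize $\mu_i$.

We now use a standard greedy argument (cf.~\cite{CTWY}). For $R\subseteq F$ and Borel $W\subseteq G$, we have $\int\sigma(R\cap Wy^{-1})\,dy=\sigma(R)|W|$. So if $\sigma(R)>0$, some $y\in G$ satisfies
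\[
0<\sigma(R\cap V^3Cy)\le(1+\epsilon)\,\sigma(R\cap Cy).
\]
Start with $R_1=F$. While $\sigma(R_j)>0$, choose such a $y_j$ for $R_j$ and put $P_j=R_j\cap Cy_j$ and $R_{j+1}=R_j\setminus V^3Cy_j$. The process stops because $F$ is finite. The sets $P_j$ are pairwise $V^3$-separated, and $\sum_j\sigma(P_j)\ge(1-\epsilon)/(1+\epsilon)$. Finally $\sigma(P_j)\le\epsilon$, since $q^{-1}(P_j)\subseteq VCy_j$. Hence $(\mu_i)$ $V$-dissipates.
\end{proof}

As a result, the original form of the dichotomy holds well beyond non-archimedean groups.

\begin{cor}\label{classes}
Let $G$ be a topological subgroup of a product of groups, each of which is locally compact, non-archimedean, a locally convex vector space, or $\mathrm{Homeo}_+[0,1]$. If $G$ is precompact, every almost invariant net concentrates to the Bohr compactification. Otherwise every almost invariant net dissipates.
\end{cor}

\begin{proof}
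If $G$ is precompact, then $\pi$ is an embedding. Each $d\in\D(G)$ extends continuously to $\bar d$, and $L(d)=L(\bar d)\circ\pi$.

Otherwise the image $H$ of $G$ in some factor is not precompact. If that factor is locally compact, then (b) holds. In the other cases $H$ has an open subsemigroup as in (a), and we take its preimage in $G$. The subsemigroup is, respectively, an open subgroup of infinite index, the set $\{h\in H\mid\ell(h)>0\}$ for a continuous functional $\ell$ not vanishing on $H$, or the set $\{h\in H\mid h(a)>a\}$ for a point $a$ moved by $H$.
\end{proof}

\begin{remarks}
(1) The same dichotomy holds for groups of isometries of locally compact Polish metric spaces. By Gao and Kechris~\cite{GK}, such a group embeds into a product of groups $\mathrm{Sym}(\mathbb N)\ltimes L^{\mathbb N}$ with $L$ locally compact. If it has no open subgroup of infinite index, all its orbits on the copies of $\mathbb N$ are finite. It then embeds into a product of locally compact groups.

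(2) The group $\mathrm{Homeo}_+[0,1]$ is \emph{whirly amenable}: it is amenable, and all invariant measures on its flows are supported on fixed points~\cite[Section~3]{Pestov}. Every generalized L\'evy Polish group has this property~\cite[Theorem~5.7]{Pestov}. Corollary~\ref{classes} shows that the converse is false.
\end{remarks}

It remains to discuss tightness, which is automatic on Polish groups. By~\cite[Remarks~5.2]{SchD}, it can be dropped from Schneider's theorem for groups that are narrow with respect to a cardinal which is not real-valued measurable. The exact obstruction is a two-valued measurable cardinal.

\begin{prop}
Tightness can be omitted from~\cite[Theorem~5.1]{SchD} if and only if there is no measurable cardinal. If there is one, tightness is needed in Theorems~\ref{main} and~\ref{diss} as well.
\end{prop}

\begin{proof}
Let $H$ be an open subgroup of infinite index. The proof of Lemma~\ref{count} does not use tightness, and gives $\sup_y\mu_i(Hy)\to0$. Each $\mu_i$ induces a measure on all subsets of $H\backslash G$. If there is no measurable cardinal, each atom of that measure is carried by one coset. A probability space whose atoms have mass at most $\epsilon$ has a finite partition into sets of mass at most $\epsilon$. So $(\mu_i)$ $H$-dissipates.

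Conversely, let $p$ be a $\lambda$-complete non-principal ultrafilter on an uncountable cardinal $\lambda$. Take an ordered field $R$ containing a strictly increasing family $(t_\alpha)_{\alpha<\lambda}$. Let $G=\mathrm{Aut}(R,<)$, with the topology of pointwise convergence on the discrete set $R$. Point stabilizers are open subgroups of infinite index.

For $A=\{a_1<\dots<a_n\}\subseteq R$ and each tuple $\alpha_1<\dots<\alpha_n$, choose a piecewise affine $x\in G$ with $x(t_{\alpha_k})=a_k$ for all $k$. Let $\mu_A$ be the image, under this choice, of the countably complete Fubini power $p^n$. For $B\subseteq A$, the $\mu_A$-distribution of the increasing tuple $(x^{-1}b)_{b\in B}$ depends only on $|B|$. This tuple determines the coset $G_Bx$ of the pointwise stabilizer $G_B$. Hence $\mu_A$ and $g\mu_A$ induce the same measure on $G_B\backslash G$ whenever $B\cup g^{-1}B\subseteq A$. So $(\mu_A)$ UEB-converges to invariance. Being $\{0,1\}$-valued, it does not disperse.
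\end{proof}

\end{document}
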